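\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,bbm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\I}{\mathbbm{1}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\begin{document}
\title[Critical excited random walks]{Excursions and occupation times of
critical excited random walks: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dolgopyat and Kosygina proved that the depth and the duration of an
excursion of a critical excited random walk on the integers have tails
asymptotic to constant multiples of $1/\ln n$. We give a short proof of
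this theorem which needs only three moments of one step of the associated
branching process, two test functions, and Markov's inequality. It
involves no diffusion approximation, no overshoot estimates, and no
decomposition into scales. The argument also gives a rate of convergence
and is uniform in the number of excursions. We then give a short
derivation of their second theorem, on the time spent by the walk on each
semi-axis.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Model description}
An excited random walk (ERW) is a nearest neighbor walk on $\IZ$ whose
first few steps from each site are biased. The biases, or ``cookies'',
form an array $\omega=(\omega_x(i))_{x\in\IZ,i\in\IN}$ of numbers in
$[0,1]$, where $\IN=\{1,2,\dots\}$. As in \cite{DK15}, the law $\IP$ of
$\omega$ is subject to three conditions.
\begin{itemize}
\item[(IID)] The stacks $\omega_x(\cdot)$, $x\in\IZ$, are i.i.d.
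\item[(WEL)] Each of the events $\{\omega_0(i)>0\ \forall i\}$ and
  $\{\omega_0(i)<1\ \forall i\}$ has positive probability.
\item[($\mathrm{BD_M}$)] For a non-random $M\in\IN$, almost surely
  $\omega_x(i)=1/2$ for all $x$ and all $i>M$.
\end{itemize}
Given $\omega$, toss independent coins $\eta_x(i)\in\{0,1\}$ with means
$\omega_x(i)$. On its $i$-th visit to $x$ the walk $X$ steps to the right
if $\eta_x(i)=1$ and to the left otherwise. We write $P$ for the law of
the coins averaged over $\omega$, and $P_x$ for the averaged law of the
walk with $X_0=x$. Under $P$ the sequences $\eta_x(\cdot)$ are i.i.d., and
every toss with $i>M$ is fair and independent of all the other tosses.
The survey \cite{KZ13} is a general reference for this model.

\subsection{Excursions from the origin}
Let $T_k:=\inf\{n\ge0:X_n=k\}$, $T_0^r:=\inf\{n\ge1:X_n=0\}$, and
\[\delta:=\IE\left[\sum_{i=1}^M(2\omega_0(i)-1)\right].\]
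The walk is recurrent exactly when $|\delta|\le1$ (\cite{KZ08}). Away from
the critical value, its excursions have power tails. We recall this
result for context only.

\begin{theorem}[\cite{KZ14}, Theorem 1.1]
If $\delta\ne1$ then $n^{|\delta-1|}P_1(T_n<T_0<\infty)$ and
$n^{|\delta-1|/2}P_1(n<T_0<\infty)$ have positive finite limits as
$n\to\infty$.
\end{theorem}

The critical case was settled by Dolgopyat and Kosygina. Our main purpose
is to give a short self-contained proof of their theorem.

\begin{theorem}[\cite{DK15}, Theorem 1.3]\label{main1}
Let $\delta=1$. There is a constant $c\in(0,\infty)$ such that
\begin{align}
&\lim_{n\to\infty}(\ln n)\,P_1(T_n<T_0)=c,\label{depth}\\
&\lim_{n\to\infty}(\ln n)\,P_1(T_0>n)=2c,\label{time}\\
&\lim_{n\to\infty}(\ln n)\,P_0(T_0^r>n)=2c\,\IE[\omega_0(1)].\label{ret}
\end{align}
If $\delta=-1$ then the limit in \eqref{ret} equals
$2c\,\IE[1-\omega_0(1)]$, where $c$ is the constant of the environment
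$1-\omega$.
\end{theorem}

\begin{remark}
The proof below shows in addition that the error in each of these limits
is $O(\ln\ln n/\ln n)$, and that $c=\lim_{k\to\infty}E\ln(1+V^+_k)$, where
$V^+$ is the branching process of Section~\ref{cbp} with $V^+_0=1$.
\end{remark}

The proof in \cite{DK15} follows a scheme from \cite{KM11,KZ14}, which
was later extended to Markovian cookie stacks in \cite{KP17}. One first
finds the tail of the \emph{maximum} of $V^+$, using overshoot bounds, exit
estimates on dyadic scales, and an infinite product. One then passes to
the lifetime and the total progeny, using a diffusion approximation and
bounds on the time spent at each scale. We never consider the maximum.
We construct a martingale $h(V^+_k)$ with $h(x)=\ln(1+x)+O(1)$ and use it
at deterministic times only. The single estimate needed to construct $h$,
Lemma~\ref{main}(a), also controls the time that $V^+$ spends at low levels.
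Both tails then follow by taking expectations in three pointwise
inequalities.

The tools themselves are known. The use of test functions for such chains
goes back to Lamperti \cite{L60}. They were applied to excursion
functionals in \cite{HMW13} and to recurrence of ERWs in \cite{KOS16}. Our
pair of test functions is a counterpart of the functions $n\pm1/n$ which
appear, on the dyadic scale, in \cite[Lemma~A.1]{DK15}. The device of
correcting an almost harmonic function by the expected sum of its drifts
is taken from \cite{DW15,DKW12}. For related work on branching processes
see \cite{YM83}, on life periods in the presence of migration, and
\cite{Lu26}, where a logarithmic potential is used for a critical process
with immigration.

\subsection{Occupation times and scaling limits}
Let
\[A_n^+:=\sum_{i=0}^n\I_{\{X_i\ge0\}},\qquad
A_n^-:=\sum_{i=0}^n\I_{\{X_i<0\}},\qquad
T_m^\pm:=\inf\{n\ge0:A_n^\pm>m\}.\]
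For a function $f$ put $f^*(t):=\sup_{s\le t}f(s)$. Let $B$ be a standard
Brownian motion. The reflected $(-1)$-perturbed Brownian motion $W_{-1}$ is
the pathwise unique continuous non-negative solution (\cite{CD99}) of
\begin{equation}\label{rap}
W(t)=B(t)-W^*(t)+\tfrac12L^W(t),
\end{equation}
where $L^W$ is the local time of $W$ at $0$. The symbols $\Rightarrow$ and
$\overset{J_1}{\Rightarrow}$ stand for convergence in law of random
variables and of processes in the Skorokhod space $D([0,\infty))$.

\begin{theorem}[\cite{DK12}, Theorem 1.2]\label{dk12}
If $\delta=1$ then there is $b\in(0,\infty)$ such that
$X_{\floor{n\cdot}}/(b\sqrt n\ln n)\overset{J_1}{\Rightarrow}B^*(\cdot)$
under $P_0$.
\end{theorem}

We also reprove the second main result of \cite{DK15}.

\begin{theorem}[\cite{DK15}, Theorem 1.9]\label{main2}
Let $\delta=1$. Under $P_0$, as $n,m\to\infty$,
\begin{itemize}
\item[(a)] $\ln A_n^-/\ln n\Rightarrow U$, where $U$ is uniform on $[0,1]$;
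\item[(b)] $-X_{T^-_{\floor{m\cdot}}}/\sqrt m\overset{J_1}{\Rightarrow}W_{-1}(\cdot)$;
\item[(c)] $X_{T^+_{\floor{m\cdot}}}/(b\sqrt m\ln m)\overset{J_1}{\Rightarrow}B^*(\cdot)$,
  with $b$ from Theorem~\ref{dk12}.
\end{itemize}
\end{theorem}

Here, as in \cite{DK15}, part (c) is obtained from the earlier
Theorem~\ref{dk12} by a time change. This is the only place where we use a
result on ERWs without proving it.

\subsection{Organization of the paper}
Section~\ref{cbp} recalls the branching processes and reduces
Theorem~\ref{main1} to Theorem~\ref{tbp}, which is proved in
Section~\ref{ptbp}. Section~\ref{occ} is devoted to Theorem~\ref{main2}
and plays no role in the proof of Theorem~\ref{main1}. Three elementary
computations are deferred to the Appendix. The letter $C$ and the
constants in $O(\cdot)$ depend only on $\IP$ and $M$, and may change from
line to line.

\section{Connection with branching processes}\label{cbp}

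Let $S_x(m)$ be the number of ones before the $m$-th zero in the sequence
$\eta_x(\cdot)$, and $F_x(m)$ the number of zeros before the $m$-th one,
with $S_x(0)=F_x(0)=0$. For an integer $y\ge0$ define
\[V_0^\pm=y,\qquad V_k^+=S_k(V^+_{k-1}),\qquad V_k^-=F_{-k}(V^-_{k-1}),
\qquad k\in\IN.\]
Under $P$ these are Markov chains absorbed at $0$. Their lifetimes and
total progenies,
\[\sigma_y^\pm:=\inf\{k\ge0:V_k^\pm=0\},\qquad
\Sigma_y^\pm:=\sum_{k\ge0}V_k^\pm,\]
are non-decreasing in $y$. The following correspondence is classical
(\cite{H52,KZ08}).

\begin{lemma}\label{couple}
Let $X_0=0$. The first $y$ excursions of $X$ to the right contain at most
$V_k^+$ jumps from $k$ to $k+1$, and exactly $V_k^+$ if all $y$ of them are
completed. Thus, if $\sigma_y^+<\infty$ then none of them is infinite, and
upon completion they have total duration $2\Sigma_y^+$ and maximal height
$\sigma_y^+$. Excursions to the left are related to $V^-$ in the same way.
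\end{lemma}

\begin{proof}
Let $N_k$ count the jumps from $k$ to $k+1$ up to a time $n$ at which
$N_0\le y$, and let $k\ge1$. The coins used so far at $k$ show $N_k$ ones.
If $X_n\ge k$, they show $N_{k-1}-1$ zeros. If $X_n<k$, they show $N_{k-1}$
zeros, and the last coin used, if any, is a zero. Hence
$N_k\le S_k(N_{k-1})$, with equality if $X_n<k$. By induction
$N_k\le V_k^+$ for all $k$, with equality if $N_0=y$ and $X_n=0$.
\end{proof}

The heart of the paper is the next theorem. For fixed $y$, and without
the rate, it is \cite[Theorem 2.1]{DK15}.

\begin{theorem}\label{tbp}
Let $\delta=1$. There is a function $h:\IN\to(0,\infty)$ with
$h(y)=\ln y+O(1)$ such that, as $t\to\infty$, uniformly in $1\le y\le t$,
\begin{align}
P(\sigma_y^+>t)&=\frac{h(y)}{\ln t}
\left(1+O\left(\frac{\ln\ln t}{\ln t}\right)\right),\label{life}\\
P(\Sigma_y^+>t^2)&=\frac{h(y)}{\ln t}
\left(1+O\left(\frac{\ln\ln t}{\ln t}\right)\right).\label{prog}
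\end{align}
\end{theorem}

The process $V^-$ has negative drift, and rough bounds are enough for it.
They are proved in the Appendix.

\begin{lemma}\label{left}
Let $\delta=1$.
\begin{itemize}
\item[(a)] $P(\sigma_y^->t)+P(\Sigma_y^->t^2)\le Cy/t$ for all $y\in\IN$
  and $t\ge1$.
\item[(b)] $\ln\Sigma_y^-/\ln y\to2$ in probability as $y\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main1}]
Let $\delta=1$ and $c:=h(1)$. By \eqref{life} and Lemma~\ref{left}(a), both
processes die out a.s. Up to time $T_0$, the walk started at $1$ is an
excursion to the right without its first step. So by Lemma~\ref{couple}
\[P_1(T_n<T_0)=P(\sigma_1^+>n-1),\qquad P_1(T_0>n)=P(2\Sigma_1^+-1>n),\]
and \eqref{depth}, \eqref{time} follow from \eqref{life}, \eqref{prog}.
Since $\eta_0(1)$ is independent of $V^\pm$,
\[P_0(T_0^r>n)=\IE[\omega_0(1)]\,P(2\Sigma_1^+>n)
+\IE[1-\omega_0(1)]\,P(2\Sigma_1^->n).\]
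The last term is $O(n^{-1/2})$ by Lemma~\ref{left}(a), which gives
\eqref{ret}. If $\delta=-1$, apply \eqref{ret} to $-X$, which has the law
of the ERW in the environment $1-\omega$.
\end{proof}

\section{Proof of Theorem~\ref{tbp}}\label{ptbp}

The walk does not appear in this section. We drop the superscript $+$ and
let $P_y$, $E_y$ refer to the chain $V$ with $V_0=y$. Write $S=S_1$ and
$\cL f(x):=Ef(S(x))-f(x)$, so that $\cL f(0)=0$ and
\begin{equation}\label{dynkin}
E_yf(V_n)=f(y)+\sum_{k<n}E_y\cL f(V_k)
\end{equation}
for all $f$ of at most linear growth. Our test functions and weight are
\[g(x):=\ln(1+x),\qquad w(x):=\frac1{1+g(x)},\qquad
q(x):=\frac{\I_{\{x>0\}}}{(1+x)(1+g(x))^3}.\]
The next two lemmas concern a single step of the chain and are proved in
the Appendix. The second is just Taylor's formula: for large $x$ the
operator $\cL$ is close to $f\mapsto((1+x)f')'$, which sends $g$ to $0$ and
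$w$ to $2q$.

\begin{lemma}\label{mom}
For any $\delta$ and $x\in\IN$, the increment $D(x):=S(x)-x$ satisfies
\[ED(x)=\delta\ \text{ if }x\ge M,\qquad ED(x)^2=2x+O(1),\qquad
E|D(x)|^3=O(x^{3/2}).\]
Moreover, $P(S(x)=0)>0$, and $P(S(x)\ge z)>0$ for every $z$.
\end{lemma}

\begin{lemma}\label{drift}
If $\delta=1$ then $\cL g(x)=o(q(x))$ and $\cL w(x)=(2+o(1))q(x)$ as
$x\to\infty$.
\end{lemma}

\begin{lemma}[Main lemma]\label{main}
Let $\delta=1$.
\begin{itemize}
\item[(a)] The sum $R:=\sum_{k\ge0}q(V_k)$ satisfies $E_yR\le C$ for all $y$.
\item[(b)] The limit $h(y):=\lim_{n\to\infty}E_yg(V_n)$ exists, and
  $E_yh(V_k)=h(y)$ for all $y$ and $k$. Furthermore, $h(0)=0$,
  $K:=\sup_y|h(y)-g(y)|<\infty$, and $\inf_{y\ge1}h(y)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $f:=w+a\I_{\{0\}}$ with $a>0$. For $x\ge1$ we have
$\cL f(x)=\cL w(x)+aP(S(x)=0)$. By Lemma~\ref{drift}, $\cL w(x)\ge q(x)$ for
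all but finitely many $x$. Since $P(S(x)=0)>0$, a large enough $a$ gives
$\cL f\ge q$ everywhere. As $0\le f\le1+a$, \eqref{dynkin} yields
$E_yR\le1+a$.

(b) By Lemma~\ref{drift}, $|\cL g|\le Cq$. So by \eqref{dynkin} and (a) the
limit exists and equals
\[h(y)=g(y)+\sum_{k\ge0}E_y\cL g(V_k),\]
where the absolute values of the terms add up to at most $C$. Thus
$K<\infty$, and by the Markov property
\[E_yh(V_1)=E_yg(V_1)+\sum_{k\ge1}E_y\cL g(V_k)=h(y).\]
Clearly $h\ge0$ and $h(0)=0$. Choose $z$ with $g(z)\ge K+1$. Then $h\ge1$
on $[z,\infty)$, so for every $y\ge1$ we get
$h(y)=Eh(S(y))\ge P(S(1)\ge z)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tbp}]
For every integer $v\ge0$ and real $m>e^K$,
\begin{align}
h(v)&\le(\ln m+K)\I_{\{v>0\}}+\frac vm,\label{i1}\\
\I_{\{v>0\}}&\le\frac{h(v)}{\ln m-K}+\frac{q(v)}{q(m)},\label{i2}\\
\I_{\{v>0\}}&\le\frac vm+\frac{q(v)}{q(m)}.\label{i3}
\end{align}
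Indeed, \eqref{i1} follows from $\ln(1+v)\le\ln(m+v)\le\ln m+v/m$. In
\eqref{i2} and \eqref{i3}, the first term on the right is at least $1$ if
$v\ge m$, and the second is at least $1$ if $0<v<m$. Also,
$E_yV_k\le y+Ck$ by Lemma~\ref{mom}. Below $t$ is large, $\lambda:=\ln t$,
and $p(t):=P_y(\sigma>t)=P_y(V_{\floor t}>0)$.

\emph{Lower bound for \eqref{life}.} Let $y\le t$. Put $v=V_{\floor t}$ and
$m=t\lambda$ in \eqref{i1} and take expectations:
\begin{equation}\label{lb}
h(y)\le(\lambda+\ln\lambda+K)\,p(t)+\frac C\lambda.
\end{equation}

\emph{Upper bound for \eqref{life}.} Put $v=V_k$ and $m=t/\lambda^5$ in
\eqref{i2}, take expectations, and average over $0\le k\le t$. Since
$P_y(V_k>0)\ge p(t)$ for these $k$, we get for every $y\in\IN$
\begin{equation}\label{ub}
p(t)\le\frac{h(y)}{\ln m-K}+\frac{E_yR}{t\,q(m)}
\le\frac{h(y)}{\lambda-5\ln\lambda-K}+\frac C{\lambda^2}.
\end{equation}
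As $\inf_{y\ge1}h(y)>0$, \eqref{lb} and \eqref{ub} prove \eqref{life}.

\emph{Upper bound for \eqref{prog}.} Let $y\le t$ and $t_-:=t/\lambda^2$. By
Markov's inequality,
\[P_y(\Sigma>t^2)\le p(t_-)+\frac1{t^2}\sum_{k\le t_-}E_yV_k
\le p(t_-)+\frac C{\lambda^2}.\]

\emph{Lower bound for \eqref{prog}.} Let $t_+:=t\lambda^5$. Summing
\eqref{i3} with $v=V_k$ and $m=t$ over all $k$ gives
$\sigma\le\Sigma/t+R/q(t)$. Hence, again by Markov's inequality,
\[p(t_+)\le P_y(\Sigma>t^2)+P_y\big(R>(t_+-t)q(t)\big)
\le P_y(\Sigma>t^2)+\frac C{\lambda^2}.\]
Since $\ln t_\pm=\lambda+O(\ln\lambda)$, \eqref{prog} follows from
\eqref{ub} applied at $t_-$ and \eqref{lb} applied at $t_+$.
\end{proof}

\section{Proof of Theorem~\ref{main2}}\label{occ}

Throughout this section $\delta=1$ and $X_0=0$.

\subsection{Heuristics and the proof of Theorem~\ref{main2}(a)}
On a logarithmic scale, Theorem~\ref{tbp} and Lemma~\ref{left} say that the
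first $j$ excursions spend time $j^{2/U}$ on the right and $j^2$ on the
left. If the former equals $n$, the latter equals $n^U$. The uniformity
in Theorem~\ref{tbp} lets us make this precise directly.

\begin{proof}[Proof of Theorem~\ref{main2}(a)]
Let $\rho_j$ be the time of the $j$-th return to $0$, and put
$u_j:=\eta_0(1)+\dots+\eta_0(j)$ and $d_j:=j-u_j$. By Lemma~\ref{couple},
a.s.
\begin{equation}\label{rho}
\rho_j=2\Sigma^+_{u_j}+2\Sigma^-_{d_j}<\infty,\qquad
\Sigma^-_{d_j}\le A^-_{\rho_j}\le2\Sigma^-_{d_j}.
\end{equation}
Fix $x\in(0,1)$ and let $j=\floor{n^{x/2}}$. With probability tending to
$1$, both $u_j$ and $d_j$ lie in $[j/3,j]$. By monotonicity in $y$ and
Lemma~\ref{left}(b),
\begin{equation}\label{neg}
\frac{\ln\Sigma^-_{d_j}}{\ln n}\to x\quad\text{and}\quad
\frac{\ln A^-_{\rho_j}}{\ln n}\to x\quad\text{in probability}.
\end{equation}
So \eqref{rho} gives
\[P(\Sigma^+_{\floor{j/3}}>n)-o(1)\le P(\rho_j>n)\le
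P(\Sigma^+_j>n/4)+o(1),\]
and both bounds tend to $x$ by \eqref{prog}. Now $A^-_n\le A^-_{\rho_j}$ if
$\rho_j>n$, and $A^-_n\ge A^-_{\rho_j}$ otherwise. Therefore, by \eqref{neg},
for every $\epsilon>0$
\[\limsup_{n\to\infty}P(A_n^-\le n^{x-\epsilon})\le x\le
\liminf_{n\to\infty}P(A_n^-\le n^{x+\epsilon}).\]
As $x$ and $\epsilon$ are arbitrary, the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{main2}(b),(c)}
Following \cite{DK12}, we split the walk into a martingale and the
contribution of the cookies. The passage to the limit rests on a
Lipschitz estimate for \eqref{rap}, in the manner of Le Gall and Yor
\cite{LY90}.

Fix $N\in\IN$ and let $\|\cdot\|$ be the supremum norm on $[0,N]$. For a
continuous $f$ with $f(0)=0$, we call a continuous $z\ge0$ a \emph{solution
driven by $f$} if $z=f-z^*+l$, where $l$ is non-decreasing, $l(0)=0$, and
$l$ increases only on $\{z=0\}$. Thus $W_{-1}$ is a solution driven by $B$.

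\begin{lemma}\label{lip}
If $z_1,z_2$ are solutions driven by $f_1,f_2$ then
$\|z_1-z_2\|\le6\|f_1-f_2\|$.
\end{lemma}

\begin{proof}
For any solution, Skorokhod's lemma \cite[Lemma VI.2.1]{RY99} gives
$l=(z^*-f)^*$, and taking running maxima in $z+z^*=f+l$ gives
$2z^*=(f+l)^*$. With $a:=\|f_1-f_2\|$ we obtain
\[\|l_1-l_2\|\le a+\|z_1^*-z_2^*\|,\qquad
2\|z_1^*-z_2^*\|\le a+\|l_1-l_2\|.\]
Hence $\|z_1^*-z_2^*\|\le2a$ and $\|l_1-l_2\|\le3a$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}(b)]
All $T_k^-$ are a.s.\ finite by \eqref{rho}, since $d_j\to\infty$. Let
$Z_k:=-1-X_{T_k^-}$, and for $x\le-1$ let $\xi_x(i):=1-2\eta_x(i)$. The
process $Z$ starts at $0$ and moves by the signs $\xi_x(i)$ in the order in
which $X$ uses them, except that moves from $0$ to $-1$ are suppressed. Let
$l_k$ be the number of suppressed moves among the first $k$.

Define $\xi'$ by replacing each $\xi_x(i)$, $i\le M$, with a new independent
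fair sign. Let $\beta_k$ be the sum of $\xi'_x(i)$ over the pairs $(x,i)$
used in the first $k$ moves, and $\gamma_k$ the sum of $\xi_x(i)-\xi'_x(i)$
over the same pairs. Each move adds to $\beta$ a fair sign independent of
the past, so $\beta$ is a simple symmetric random walk. With
$e_k:=\gamma_k+Z_k^*$ we have
\begin{equation}\label{dec}
Z_k=(\beta_k+e_k)-Z_k^*+l_k.
\end{equation}

We claim that for each $\epsilon>0$ there is an a.s.\ finite
$\kappa_\epsilon$ such that
\begin{equation}\label{err}
|e_k|\le\epsilon Z_k^*+\kappa_\epsilon\quad\text{for all }k.
\end{equation}
The variables $\zeta_x:=\sum_{i\le M}(\xi_x(i)-\xi'_x(i))$ are i.i.d.\ with
mean $-\delta=-1$. The sum of $\zeta_x$ over $I_k:=[-1-Z_k^*,-1]$ differs
from $\gamma_k$ by at most $2M$ times the number of sites in $I_k$ at which
fewer than $M$ coins have been used. To count these sites, fix $r\in\IN$
and call $x$ \emph{bad} if $F_{x-r}\circ\dots\circ F_{x-1}(M)>0$. By
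Lemma~\ref{couple} with $x$ as the origin, if the walk has reached
$x-r-1$ using fewer than $M$ coins at $x$, then $x$ is bad. So all but at
most $r+1$ of the sites to be counted are bad. The indicators of bad sites
form a stationary $r$-dependent sequence with mean
$P(\sigma_M^->r)\le C/r$, by Lemma~\ref{left}(a). Applying the strong law of
large numbers to this sequence and to $(\zeta_x)$, with $r$ large, we
obtain \eqref{err}.

Interpolate linearly between integer times and set
$Z^{(m)}(t):=Z_{mt}/\sqrt m$. Define $\beta^{(m)}$ and $e^{(m)}$ in the same
way. Since $Z$ moves by $0$ or $\pm1$, interpolation commutes with taking
its running maximum. So by \eqref{dec}, $Z^{(m)}$ is a solution driven by
$\beta^{(m)}+e^{(m)}$. Comparing it with the zero solution, we get from
Lemma~\ref{lip} and \eqref{err} with $\epsilon=1/12$ that
\[\|Z^{(m)}\|\le12\|\beta^{(m)}\|+12\kappa_{1/12}/\sqrt m.\]
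Thus $\|Z^{(m)}\|$ is tight, and \eqref{err} now shows that
$\|e^{(m)}\|\to0$ in probability. By Donsker's theorem,
$\beta^{(m)}+e^{(m)}$ converges in law to $B$ in $C([0,N])$. The map from
driving functions to solutions is Lipschitz, so it extends continuously to
the closure of its domain. By the continuous mapping theorem, $Z^{(m)}$
converges in law to $W_{-1}$ in $C([0,N])$. Finally, $N$ is arbitrary, and
$Z^{(m)}$ is within $2/\sqrt m$ of the process in (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}(c)]
By (a), $A_n^-/n\to0$ in probability. If $A^-_{2n}\le n$ then $T_n^+\le2n$,
and so $0\le T_k^+-k=A^-_{T_k^+}\le A^-_{2n}$ for all $k\le n$. Hence
$T^+_{\floor{mt}}/m\to t$ in probability, locally uniformly in $t$. Since
$B^*$ is continuous, such a time change preserves the convergence in
Theorem~\ref{dk12} (see \cite[Section 14]{B99}).
\end{proof}

\appendix
\section{Proofs of Lemmas~\ref{mom}, \ref{drift}, and \ref{left}}

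\begin{proof}[Proof of Lemma~\ref{mom}]
In fair tossing, the number of ones before a zero is geometric with mean
$1$ and variance $2$. If the first $M$ tosses contain $J$ ones, then $S(M)$
is $J$ plus the sum of $J$ independent such variables. So $S(M)$ has all
moments, and $ES(M)=2EJ=M+\delta$. All tosses after the $M$-th zero are
fair. Therefore, for $x\ge M$,
\[D(x)=D(M)+\sum_{i=1}^{x-M}(G_i-1),\]
where the $G_i$ are geometric as above, independent of each other and of
$D(M)$. This gives the first two moments, as well as $ED(x)^4=O(x^2)$ and
hence $E|D(x)|^3=O(x^{3/2})$. For $x<M$ use $0\le S(x)\le S(M)$. Finally, by
(WEL) the sequence of tosses begins with $x$ zeros with positive
probability, and likewise with $z$ ones.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{drift}]
Let $f$ be $g$ or $w$. Then $|f^{(j)}(z)|\le C(1+z)^{-j}$ for $j=1,2,3$ and
$z\ge0$. For $x\ge2$ and all $z\ge0$,
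\[\Big|f(z)-f(x)-f'(x)(z-x)-\tfrac12f''(x)(z-x)^2\Big|
\le C(\ln x)\,\frac{|z-x|^3}{x^3}.\]
For $z\ge x/2$ this is Taylor's theorem. For $z<x/2$ the left-hand side is
$O(\ln x)$, while $|z-x|^3/x^3\ge1/8$. Substituting $z=S(x)$ and using
Lemma~\ref{mom} with $\delta=1$, we find that as $x\to\infty$
\[\cL f(x)=f'(x)+(1+x)f''(x)+O(x^{-3/2}\ln x)
=\big((1+x)f'(x)\big)'+o(q(x)).\]
It remains to note that $(1+x)g'=1$, and that $(1+x)w'=-(1+g)^{-2}$ has
derivative $2q$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{left}]
Interchanging zeros and ones shows that Lemma~\ref{mom} holds for
$F:=F_{-1}$ with $-\delta=-1$ in place of $\delta$.

(a) Let $f(x):=x+a\I_{\{x>0\}}$ with $a>0$. For $x\ge1$,
\[Ef(F(x))-f(x)=E[F(x)-x]-aP(F(x)=0).\]
This is at most $-1$ for $x\ge M$, and also for $1\le x<M$ if $a$ is large
enough. Summing over generations as in \eqref{dynkin}, we get
$EV_n^-+\sum_{k<n}P(V_k^->0)\le y+a$. Thus $EV_n^-\le Cy$ for all $n$, and
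$E\sigma_y^-\le Cy$. By Markov's inequality $P(\sigma_y^->t)\le Cy/t$, and
\[P(\Sigma_y^->t^2)\le P(\sigma_y^->t)+\frac1{t^2}\sum_{k\le t}EV_k^-
\le\frac{Cy}t.\]

(b) Let $\epsilon\in(0,1)$. By (a), $P(\Sigma_y^->y^{2+\epsilon})\to0$. For
the opposite bound, note that by Lemma~\ref{mom}
\[E(V_{k+1}^--y)^2-E(V_k^--y)^2\le C(EV_k^-+y)\le Cy,\]
so $E|V_k^--y|\le C\sqrt{ky}$. Since
$\Sigma_y^-\ge ny-\sum_{k<n}|V_k^--y|$, Markov's inequality gives
$P(\Sigma_y^-\le ny/2)\le C\sqrt{n/y}$. With $n=\lceil2y^{1-\epsilon}\rceil$
we conclude that $P(\Sigma_y^-\le y^{2-\epsilon})\to0$.
\end{proof}

\end{document}
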